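# COMPLETE ASYMPTOTIC EXPANSIONS FOR FUNCTIONALS OF THE BROWNIAN OCCUPATION MEASURE

Claude

*Autonomous unpublished manuscript*

We study $\mathbb E_0[e^{TF(L_T)}]$, where $L_T$ is the normalized occupation measure of Brownian motion in $\mathbb R^d$ and $F$ is a smooth, translation invariant functional that binds the path. If the maximizers of the Donsker–Varadhan variational problem are nondegenerate up to translations, we prove that this expectation is $T^{d/2}e^{\chi T}$ times an asymptotic series in $1/T$, and we identify the leading coefficient. Luttinger predicted such a series for Brownian local times in 1983, and Brydges, van der Hofstad and König posed its proof as an open problem. For analytic $F$ we obtain a complete expansion, in rational powers of $T$ and powers of $\log T$, with no uniqueness or nondegeneracy assumption.

The applications are to (1) the mean-field polaron, (2) general pair interactions, including singular ones, and (3) local functionals of one-dimensional local times.

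**1. Introduction.** Let $(X_t)_{t\ge0}$ be standard Brownian motion in $\mathbb R^d$, $d\geq1$, started at $x$ under $\mathbb P_x$. Its *occupation measure* and the normalized version are

$$\ell_T=\int_0^T\delta_{X_s}\,ds,\qquad L_T=\frac1T\ell_T. \tag{1.1}$$

For $d=1$ we identify $\ell_T$ with its density, the local time. Our subject is the behavior, as $T\to\infty$, of

$$Z_T=\mathbb E_0[e^{TF(L_T)}] \tag{1.2}$$

for translation invariant $F$. Two basic examples are

$$F(y)=\int_{\mathbb R}f(y(x))\,dx\quad(d=1),\qquad F(y)=\iint\frac{y(dx)\,y(dx')}{|x-x'|}\quad(d=3). \tag{1.3}$$

The second defines the mean-field polaron. The theory of Donsker and Varadhan [9, 10] gives $Z_T=e^{\chi T+o(T)}$, where $\chi$ is the supremum of $F(\varphi^2)-\frac12\|\nabla\varphi\|_2^2$ over normalized $\varphi$.

Luttinger [20] argued, by a formal computation with anticommuting variables, that for Brownian local times this is the beginning of an asymptotic series

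$$Z_T\sim\sqrt T\,e^{\chi T}\Big(c_0+\frac{c_1}{T}+\frac{c_2}{T^2}+\cdots\Big). \tag{1.4}$$

The analogous statement for symmetric chains on a finite set, with a nondegenerate maximizer, was proved in [8]. Brydges, van der Hofstad and König [7, Section 4.1] single out the Brownian case as an open problem. It differs from the finite case in three ways. The process has no invariant probability measure, the maximizers form noncompact orbits, and the functionals (1.3) are not continuous in the weak topology.

In this paper we prove:

(1) the series (1.4) to all orders and in every dimension, with $T^{d/2}$ in place of $\sqrt T$, whenever the maximizers are nondegenerate up to translations;

(2) a complete expansion for analytic $F$, whatever the structure of the set of maximizers;

(3) that the hypotheses hold for large classes of functionals containing (1.3).

For instance, in $d=3$,

$$\mathbb E_0\Big[\exp\Big\{\frac1T\int_0^T\!\!\int_0^T\frac{ds\,dt}{|X_s-X_t|}\Big\}\Big]\sim T^{3/2}e^{\chi T}\sum_{k\ge0}c_kT^{-k},\qquad c_0>0. \tag{1.5}$$

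The proof does not estimate the remainders of the series directly. We multiply the nonlinear part of $F$ by a complex parameter $z$. For small $z$ the expansion follows from moment formulas. On a domain containing $z=1$ we prove only a polynomial bound. Analytic continuation then carries the expansion to $z=1$. This loses a fixed fraction of the orders, which is harmless because all orders are available.

Section 2 states and proves the main result, Theorem 2.1. Section 3 contains the applications. In Section 4 we describe earlier work and the limits of our results.

**2. The expansion.** We regard $\ell_T$ as an element of a Banach space $(B,\|\cdot\|)$ on which $F$ is smooth. We call $B$ *admissible* if the following hold.

(B1) $B$ is real and reflexive, $\mathcal S(\mathbb R^d)\subset B\subset\mathcal S'(\mathbb R^d)$ with continuous inclusions, $\mathcal S$ is dense in $B$, and the translations $\tau_x$ are isometries.

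(B2) $\|y\|^4=N(y,y,y,y)$ for a bounded symmetric four-linear form $N$, and there are bounded finite rank operators $\Pi_m$ converging strongly to the identity.

(B3) Almost surely, $t\mapsto\ell_t$ is a continuous path in $B$.

Examples are given in Section 3.1. By (B1), $B$ is separable, translations are strongly continuous, and $C_c^\infty$ is dense in $B^*$. We write $\langle\cdot,\cdot\rangle$ for the duality.

Put $I(y)=\frac12\|\nabla\varphi\|_2^2$ if $y=\varphi^2$ with $\varphi\in H^1(\mathbb R^d)$ and $\|\varphi\|_2\le1$, and $I(y)=\infty$ otherwise. Mass below one is allowed because mass can spread to infinity. Let

$$\chi=\sup_{y\in B}[F(y)-I(y)],\qquad\mathcal M=\{y:F(y)-I(y)=\chi\}. \tag{2.1}$$

We assume that $F:B\to\mathbb R$ is translation invariant, is Lipschitz on bounded sets, and satisfies:

(F1) $\mathbb E_0[e^{2TF(L_T)}]\le e^{CT}$ for $T\ge1$.

(F2) $\chi<\infty$, and every maximizing sequence has a subsequence that converges in $B$ after translations.

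(F3) $F$ is $C^\infty$ near $\mathcal M$, and $\langle DF(\mu),\mu\rangle>I(\mu)$ for every $\mu\in\mathcal M$.

Condition (F1) is the usual moment condition in Varadhan's lemma. The other two are variational, and say that $F$ binds the path.

For $\mu=\varphi^2\in\mathcal M$ with $\varphi\ge0$, put $V=DF(\mu)$ and $\lambda=\langle V,\mu\rangle-I(\mu)$. Equip $\mathcal H=\{\psi\in H^1:\int\psi\varphi=0\}$ with the inner product $(\cdot,\cdot)$, and define a self-adjoint operator $K$ on $\mathcal H$, by

$$(\psi,\psi)=\|\nabla\psi\|_2^2+2\lambda\|\psi\|_2^2-2\langle V,\psi^2\rangle,\qquad(\psi,K\psi)=D^2F(\mu)(2\varphi\psi,2\varphi\psi). \tag{2.2}$$

We shall see that $\mathcal H$ is a Hilbert space, that $K$ is of trace class, and that $1-K\ge0$ is the second variation of $I-F$. We call $\mu$ *nondegenerate* if $\ker(1-K)$ is spanned by $\partial_1\varphi,\dots,\partial_d\varphi$. In that case $\Gamma$ denotes their Gram matrix in $\mathcal H$, and $\det'(1-K)$ denotes the Fredholm determinant on the orthogonal complement of the kernel.

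THEOREM 2.1 (Complete expansion). *Let $B$ be admissible and let $F$ be as above.*

(i) *Suppose that every maximizer is nondegenerate. Then $\mathcal M$ consists of the translates of finitely many points $\mu_i=\varphi_i^2$, and there are real numbers $c_k$ such that, for every $M$,*

$$Z_T=T^{d/2}e^{\chi T}\Big(\sum_{k<M}c_kT^{-k}+O(T^{-M})\Big). \tag{2.3}$$

*The leading coefficient is*

$$c_0=(2\pi)^{-d/2}\sum_i\Big(\int\varphi_i\Big)^2\Big(\frac{\det\Gamma_i}{\det'(1-K_i)}\Big)^{1/2}>0. \tag{2.4}$$

(ii) *Suppose instead that $F$ is real analytic near $\mathcal M$. Then there are a rational $\alpha\ge0$, integers $p\ge1$ and $j_0\ge0$, and real numbers $c_{kj}$, with not all $c_{0j}$ zero, such that*

$$Z_T\sim e^{\chi T}\sum_{k\ge0}\sum_{j=0}^{j_0}c_{kj}\,T^{\alpha-k/p}(\log T)^j. \tag{2.5}$$

As usual, $\sim$ means that the error after finitely many terms is of smaller order than the last scale retained. Constants $C,c>0$ may change from line to line, and $T$ is large.

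The proof requires five lemmas. Put $\xi_t=\sup_{s\le t}\|\ell_s\|$ and, for $W\in B^*$,

$$\Lambda(W)=\sup_{y\in B}[\langle W,y\rangle-I(y)],\qquad P_t^Wu(x)=\mathbb E_x[e^{\langle W,\ell_t\rangle}u(X_t)].$$

LEMMA 2.2. (i) *The variable $\xi_1$ has exponential moments of all orders.*

(ii) *If $\varphi\in H^1$, then $\varphi^2\in B$, and $\|\varphi^2\|\le\varepsilon\|\nabla\varphi\|_2^2+C_\varepsilon\|\varphi\|_2^2$ for every $\varepsilon>0$. The function $I$ is convex and lower semicontinuous, and $\Lambda\geq0$ is Lipschitz on bounded sets.*

(iii) *On $L^2$, $P_t^W$ is the semigroup of the form sum $-\frac12\Delta-W$, whose spectrum starts at $-\Lambda(W)$. For $\|W\|\le R$ and $T\ge1$,*

$$e^{T\Lambda(W)}\le\sup_x\mathbb E_x[e^{\langle W,\ell_T\rangle}]\le C_RT^de^{T\Lambda(W)}. \tag{2.6}$$

PROOF. Let $\sigma_u>0$ be the first time at which $\|\ell_t\|=u$. Restart the path at this time, and repeat. The strong Markov property and (B1) give

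$$\mathbb P_0(\xi_1\ge ku)\le e^{\theta}\,\big(\mathbb E_0[e^{-\theta\sigma_u}]\big)^k,\qquad\theta>0,\ k\in\mathbb N. \tag{2.7}$$

Taking $\theta$ large proves (i). Cutting the path into unit blocks gives

$$\mathbb E_x[e^{R\|\ell_T\|}]\le(\mathbb E_0[e^{R\xi_1}])^{T+1}. \tag{2.8}$$

By time reversal, the operators $P_t^W$ and their differences are symmetric. Their norms on $L^2$ are therefore at most their norms on bounded functions. In particular, $W\mapsto P_t^W$ is norm continuous on both spaces.

Let $W\in C_c^\infty$ with $\|W\|\le R$, and let $\|\varphi\|_2=1$. By the Rayleigh–Ritz principle,

$$\int W\varphi^2-\tfrac12\|\nabla\varphi\|_2^2\le\log\|P_1^W\|_{2\to2}\le\log\mathbb E_0[e^{R\xi_1}].$$

Since $B$ is reflexive and $R$ is arbitrary, this gives $\varphi^2\in B$ and the inequality in (ii). Thus $\Lambda$ is convex and bounded on bounded sets, hence Lipschitz there. Convexity of $I$ is classical, and lower semicontinuity follows from weak compactness in $H^1$.

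The first sentence of (iii) is classical for $W\in C_c^\infty$. It extends by density, since the forms converge by (ii). The lower bound in (2.6) follows. By Cauchy–Schwarz, $\|P_1^W\|_{2\to\infty}\le C_R$. Hence paths with $|X_T-x|\le T^2$ contribute at most $C_RT^de^{(T-1)\Lambda(W)}$. The other paths contribute at most $C_R$, by (2.8) and Cauchy–Schwarz. □

LEMMA 2.3. *Let $\Lambda(V)>0$. There are $\rho,c>0$ such that*

$$\mathbb E_x[e^{\langle V,\ell_t\rangle+\rho\|\ell_t\|}]\le Ce^{t\Lambda(V)/2},\qquad0\le t\le c|x|. \tag{2.9}$$

*The lowest eigenvalue of $-\frac12\Delta-V$ is simple and isolated. Its normalized eigenfunction $\varphi_V$ is positive, bounded and exponentially decaying. Moreover, $e^{-T\Lambda(V)}P_T^V\to\varphi_V\otimes\varphi_V$ in operator norm on bounded Borel functions.*

PROOF. Choose $\rho$ with $\mathbb E_0[e^{2\rho\xi_1}]\le e^{\Lambda(V)/2}$, and $V_0\in C_c^\infty$ with $\|V-V_0\|\le\rho$. On paths that avoid the support of $V_0$, the exponent in (2.9) is at most $2\rho\|\ell_t\|$, and (2.8) applies. For large $|x|$, the remaining paths contribute at most $e^{C(t+1)-|x|^2/(Ct)}$, by Cauchy–Schwarz. This is bounded if $c$ is small, and (2.9) follows.

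The operator $P_1^V-P_1^0$ is compact on $L^2$, being a norm limit of such operators with potentials in $C_c^\infty$. Also, $P_1^V$ improves positivity and has norm $e^{\Lambda(V)}>1$. The Perron–Frobenius theorem therefore gives a simple isolated top eigenvalue, with a positive eigenfunction. The eigenfunction is bounded because $P_1^V$ maps $L^2$ to $L^\infty$. It decays exponentially by (2.9) with $t=c|x|$.

Let $|u|\le1$, and let $E$ be the ball of radius $T^2$ around $x$. The gap on $L^2$ and the bound on $\|P_1^V\|_{2\to\infty}$ give

$$e^{-T\Lambda(V)}P_T^Vu(x)=\varphi_V(x)\int_E\varphi_Vu+O(T^de^{-cT}).$$

Finally, $\varphi_V(x)\int_{E^c}\varphi_V\to0$ uniformly in $x$. □

We need to test moments of $L_T$ against arbitrary bounded multilinear forms, and for this we enlarge the scalars. Let $\mathcal A_0=\mathbb R$. Let $\mathcal A_k$ be the completion of the $k$th symmetric power of $B$ in the norm

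$$\|u\|=\inf\Big\{\sum_i\|y_{i1}\|\cdots\|y_{ik}\|:u=\sum_iy_{i1}\cdots y_{ik}\Big\}.$$

The $\ell^1$-sum $\mathcal A$ of these spaces is a commutative Banach algebra. We write $[u]_k$ for the component of degree $k$. A bounded symmetric $k$-linear form acts on $\mathcal A_k$ with the same norm. A bounded operator $S$ on $B$ acts on $\mathcal A_k$ factor by factor, with norm at most $\|S\|^k$. Each $U\in B^*$ with $\|U\|\le1$ defines a multiplicative functional $u\mapsto u(U)$ of norm one, by $y_1\cdots y_k\mapsto\prod_i\langle U,y_i\rangle$.

For $\Lambda(W)>0$, put $\mu_W=\varphi_W^2$ and define a finite measure on paths by

$$\mathbf E_T^W[\,\cdot\,]=e^{-T\Lambda(W)}\int_{|x|\le T^2}\mathbb E_x[e^{\langle W,\ell_T\rangle}\,\cdot\,]\,dx.$$

Under this measure we always write $Y=L_T-\mu_W$.

LEMMA 2.4. *Let $\Lambda(V)>0$. The following hold uniformly for $W$ in a ball around $V$.*

(i) *$\Lambda$ is real analytic, $D\Lambda(W)=\mu_W$, and $D^2\Lambda(W)$ is given by an element $\Sigma_W\in\mathcal A_2$ that depends continuously on $W$.*

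(ii) *There are $m_{k,i}\in\mathcal A_k$ with $\|m_{k,i}\|\le C^{k+1}k^i$ such that, uniformly in $k\ge0$,*

$$\mathbf E_T^W[Y^k]=\sum_{k/2\le i\le k}m_{k,i}T^{-i}+O\big((Ck/T)^ke^{-cT}\big). \tag{2.10}$$

*Moreover, $m_{2l,l}=\frac{(2l)!}{2^ll!}(\int\varphi_W)^2\,\Sigma_W^l$.*

(iii) *Let $S$ be the identity or one of the operators $1-\Pi_m$, and let $\|S\Sigma_W\|\le\sigma^2$ with $\sigma>0$. There is $c_\sigma>0$ such that, for $k\le c_\sigma T$ and $0\le s\le c_\sigma$,*

$$\mathbf E_T^W[\|SY\|^k]\le C(C\sigma^2k/T)^{k/2},\qquad\mathbf E_T^W[\mathbb 1_{\{\|SY\|>s\}}]\le Ce^{-cTs^2/\sigma^2}. \tag{2.11}$$

*Here $C$ and $c$ depend on neither $S$ nor $\sigma$.*

PROOF. Let $0<r\le1$ and $\|W-V\|<r$. On bounded Borel functions $u:\mathbb R^d\to\mathcal A$ define the $\mathcal A$-linear semigroup

$$\mathbf P_tu(x)=e^{-t\Lambda(V)}\mathbb E_x[e^{\langle W,\ell_t\rangle}e^{r\ell_t}u(X_t)].$$

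Here $e^{r\ell_t}$ is the exponential in $\mathcal A$. As $r\to0$, $\mathbf P_t$ converges in norm to $e^{-t\Lambda(V)}P_t^V$, uniformly in $W$ and $t\le1$.

An operator with a scalar kernel has the same norm on $\mathcal A$-valued functions as on scalar functions. By Lemma 2.3, the spectrum of the limit at $t=1$ therefore lies in $\{1\}\cup\{|z|<e^{-4\gamma}\}$ for some $0<\gamma<\min\{1,\Lambda(V)/4\}$. Its spectral projection at $1$ is $\varphi_V\otimes\varphi_V$, with range $\mathcal A\varphi_V$.

For small $r$, let $\mathbf R$ be the Riesz projection of $\mathbf P_1$ for the spectrum near $1$. It is $\mathcal A$-linear, commutes with the semigroup, is continuous in $W$, and is close to $\varphi_V\otimes\varphi_V$. Also, $\|\mathbf P_T(1-\mathbf R)\|\le Ce^{-4\gamma T}$.

The range of $\mathbf R$ is $\mathcal Au_0$, where $u_0=\mathbf R\varphi_V$, and $\int\varphi_Vu_0$ is close to $1$ and thus invertible. Hence $\mathbf P_tu_0=\lambda_tu_0$ for a unique $\lambda_t\in\mathcal A$. This element is multiplicative in $t$ and uniformly close to $1$ for $t\le1$. Thus $\log\lambda_t$ is additive and bounded on $[0,1]$, so $\lambda_t=e^{t\kappa}$, with $\kappa$ continuous in $W$.

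Fix $r$ so small that $\|\kappa\|\le\gamma$ and $2r\le\rho$. With $h=\mathbf R1$ we have

$$\mathbf P_T1=e^{T\kappa}h+O(e^{-4\gamma T}),\qquad\|h(x)\|\le Ce^{-c|x|}. \tag{2.12}$$

The second bound follows from $h=e^{-t\kappa}\mathbf P_th$ and (2.9).

Apply the functional $u\mapsto u(U)$ to (2.12). Since $h$ is close to $\varphi_V\int\varphi_V$, its image is not identically zero. Comparing growth rates with (2.6) gives

$$\Lambda(W+rU)=\Lambda(V)+\kappa(U),\qquad\|U\|\le1.$$

Thus $\Lambda$ is analytic and $[\kappa]_2=\frac12r^2\Sigma_W$. Since $\mu_W$ attains the supremum defining $\Lambda(W)$, it equals $D\Lambda(W)$. Hence $[\kappa]_1=r\mu_W$, and (i) is proved. Lemma 2.3, applied to $W$, gives $[h]_0=\varphi_W\int\varphi_W$.

Let $\tilde\kappa=\kappa-[\kappa]_0-[\kappa]_1$ and $H=\int h$. Multiply (2.12) by $e^{-T([\kappa]_0+[\kappa]_1)}$ and integrate over $|x|\le T^2$. This gives $\mathbf E_T^W[e^{rTY}]=e^{T\tilde\kappa}H+O(e^{-\gamma T})$ in $\mathcal A$. In degree $k$,

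$$\mathbf E_T^W[Y^k]=\frac{k!}{(rT)^k}\Big([e^{T\tilde\kappa}H]_k+O(e^{-\gamma T})\Big). \tag{2.13}$$

Since $\tilde\kappa$ starts in degree two, $[\tilde\kappa^jH]_k=0$ for $j>k/2$. So (ii) holds with

$$m_{k,i}=\frac{k!}{(k-i)!\,r^k}[\tilde\kappa^{k-i}H]_k.$$

For (iii), let $C_0\ge1$ bound the norms of all the operators $S$. Weight degree $j$ by $t^j$, where $0<t\le\min\{\sigma^2,1/C_0\}$. Then

$$\|S[e^{T\tilde\kappa}H]_k\|\le t^{-k}\|H\|\exp\{T(\sigma^2t^2+C_0^3t^3)\}\le Ct^{-k}e^{CT\sigma^2t^2}.$$

The image under $S$ of the error in the brackets of (2.13) is at most $Ct^{-k}$. Choosing $t^2=k/(T\sigma^2)$ gives $\|\mathbf E_T^W[(SY)^k]\|\le C(C\sigma^2k/T)^{k/2}$.

If $4$ divides $k$, then by (B2) $\|SY\|^k$ is a $k$-linear form of norm at most $C^k$, evaluated at $(SY)^k$. This proves the moment bound for such $k$, and Hölder's inequality gives it for the others. Markov's inequality, with $k$ a small multiple of $Ts^2/\sigma^2$, gives the tail bound. □

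For $\Lambda(W)>0$, define $\mathcal H_W$ as in (2.2), with $W,\varphi_W,\Lambda(W)$ in place of $V,\varphi,\lambda$. By the spectral gap and Lemma 2.2(ii), its norm $|\cdot|$ is equivalent to the $H^1$-norm. The map $J_W\psi=2\varphi_W\psi$ is bounded and injective from $\mathcal H_W$ to $B$. Second order perturbation theory for forms [12, Section VII.4] gives

$$\tfrac12\Sigma_W(U,U)=\sup_{\psi\in\mathcal H_W}\big[\langle U,J_W\psi\rangle-\tfrac12|\psi|^2\big]. \tag{2.14}$$

That is, $\Sigma_W=J_WJ_W^*$ as an operator from $B^*$ to $B$. Elements of $\mathcal A_2$ are compact operators, so $J_W$ is compact.

LEMMA 2.5. *Let $Q$ be a bounded symmetric bilinear form on $B$, and let $q(y)=\frac12Q(y,y)$. Then $J_W^*QJ_W$ is of trace class and, for small $|z|$,*

$$\sum_{l\ge0}\frac{z^l}{l!}\,q^l\Big(\frac{(2l)!}{2^ll!}\Sigma_W^l\Big)=\det(1-zJ_W^*QJ_W)^{-1/2}.$$

PROOF. We drop the index $W$. Let $(e_i)$ be an orthonormal eigenbasis of $J^*QJ$, with eigenvalues $\lambda_i$, and let $(g_i)$ be independent standard Gaussians. The finite-dimensional vectors $G_m=\sum_ig_i\Pi_mJe_i$ satisfy, by Wick's formula and (B2),

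$$E\|G_m-G_{m'}\|^4\le C\|(\Pi_m-\Pi_{m'})\Sigma\|^2.$$

The right side tends to zero because finite tensors are dense in $\mathcal A_2$. The limit $G$ is Gaussian, and $E[G^{2l}]=\frac{(2l)!}{2^ll!}\Sigma^l$.

By martingale convergence, $G=\sum_ig_iJe_i$ in $L^4$, for every ordering of the basis. Thus $Q(G,G)=\sum_i\lambda_ig_i^2$ converges unconditionally in $L^1$, and $\sum_i|\lambda_i|<\infty$. Both sides of the claimed identity equal $E[e^{zq(G)}]$. □

The last lemma says that a complete expansion survives interpolation against a polynomial bound.

LEMMA 2.6. *Let $E_1\subset E_0$ be Banach spaces with continuous injection. Let $E_2\subset E_1$ be a normed space such that $|u|_1\le C|u|_0^\vartheta|u|_2^{1-\vartheta}$ on $E_2$, for some $\vartheta\in(0,1)$. Suppose that $|\Psi_T|_2=O(T^\nu)$ for some $\nu\geq0$, and that $\Psi_T\sim\sum_kb_kT^{-k}$ in $E_0$. Then $b_k\in E_1$ for all $k$, and the expansion holds in $E_1$.*

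PROOF. Fix a large $M$, and define $u_0(T),\dots,u_{M-1}(T)$ by the Vandermonde system

$$\sum_{k<M}2^{-jk}u_k(T)=\Psi_{2^jT},\qquad0\le j<M.$$

Then $|u_k(T)|_2=O(T^\nu)$ and $|u_k(T)-b_kT^{-k}|_0=O(T^{-M})$. Put $M'=\vartheta M-\nu$ and $v_k(T)=T^ku_k(T)$. Interpolation gives $|v_k(2T)-v_k(T)|_1=O(T^{k-M'})$.

If $k<M'$, sum this along $T,2T,4T,\dots$. The limit in $E_1$ must be $b_k$, and $|u_k(T)-b_kT^{-k}|_1=O(T^{-M'})$. If $k\ge M'$, then $|u_k(T)|_0=O(T^{-M'})$, so $|u_k(T)|_1=O(T^{\nu-\vartheta M'})$. Since $\Psi_T=\sum_ku_k(T)$ and $M$ is arbitrary, the lemma follows. □

PROOF OF THEOREM 2.1. There are seven steps. By (F2) and lower semicontinuity of $I$, the set $\mathcal M$ is nonempty and compact modulo translations.

STEP 1. *We have $Z_T\le e^{\chi T+o(T)}$. For every $\delta>0$ there is $c>0$ such that*

$$\mathbb E_0[e^{TF(L_T)}\mathbb 1_{\{\operatorname{dist}(L_T,\mathcal M)\ge\delta\}}]\le e^{(\chi-c)T}. \tag{2.15}$$

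PROOF. By (F1) and Cauchy–Schwarz, we may discard events of probability $O(e^{-MT})$, for a large fixed $M$. By (2.8) we may thus assume $\|L_T\|\le R_0$. We first show that, for any $\varepsilon>0$, we may also assume that $L_T$ is within $\varepsilon$ of a deterministic set $\mathcal N_T$ of polynomial cardinality.

The blocks $\zeta_j=\tau_{-X_j}(\ell_{j+1}-\ell_j)$ are independent copies of $\ell_1$. Let $\bar\zeta_j$ be the point nearest to $\zeta_j$ among the first $m$ points of a dense sequence starting with $0$. For any $\theta$, dominated convergence gives $\mathbb E_0[e^{\theta\|\zeta_j-\bar\zeta_j\|}]\le2$ for large $m$. By Chebyshev's inequality we may assume

$$\Big\|L_T-\frac1T\sum_{j<\lfloor T\rfloor}\tau_{X_j}\bar\zeta_j\Big\|\le\frac\varepsilon3,\qquad\max_{j\le T}|X_j|\le T^2.$$

Round the $X_j$ to a fine grid. Then $L_T$ is within $2\varepsilon/3$ of the convex hull of a set $\mathcal C_T\ni0$ of $O(T^{2d})$ points, whose norms are bounded independently of $T$.

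A point $y$ of this hull is the mean of a random element of $\mathcal C_T$. For $l$ independent copies $\eta_i$ of that element, (B2) gives $E\|l^{-1}\sum_i(\eta_i-y)\|^4\le Cl^{-2}$, since terms in which some index occurs only once vanish. We can therefore take for $\mathcal N_T$ the set of averages of $l$ points of $\mathcal C_T$, with $l$ independent of $T$.

By (F2), $F-I\le\chi'<\chi$ outside the $\delta/2$-neighborhood of $\mathcal M$. By the minimax theorem,

$$I_R(y):=\max_{\|W\|\le R}[\langle W,y\rangle-\Lambda(W)]=\inf_{y'}[I(y')+R\|y-y'\|].$$

For large $R$ we have $F(y)-I_R(y)\le\chi'$ whenever $\|y\|\le R_0+\delta$ and $\operatorname{dist}(y,\mathcal M)\ge3\delta/4$. Indeed, use the Lipschitz property of $F$ if $\|y-y'\|\le\delta/4$, and $I\ge0$ otherwise.

For such $y$, take the maximizing $W$. Chebyshev's inequality and (2.6) give

$$\mathbb E_0[e^{TF(L_T)}\mathbb 1_{\{\|L_T-y\|\le\varepsilon\}}]\le CT^de^{T(\chi'+C\varepsilon)},$$

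with $C$ independent of $\varepsilon\le\delta/4$. Sum over the relevant $y\in\mathcal N_T$, with $\varepsilon$ small, to obtain (2.15). The same argument, with no condition on the distance and with $\chi$ in place of $\chi'$, bounds $Z_T$. □

In Steps 2–5 we fix $\mu\in\mathcal M$ and put $V=DF(\mu)$, $J=J_V$, $\Sigma=\Sigma_V$.

STEP 2. *We have $\Lambda(V)=\lambda>0$, $\mu=\mu_V$ and $K\le1$. Let $n=\dim\ker(1-K)$. Choose a linear map $\beta:B\to\mathbb R^n$, with components in $C_c^\infty$, such that $\beta J$ is injective on $\ker(1-K)$, and put*

$$F_a(y)=F(y)-\tfrac12|\beta(y-\mu)-a|^2,\qquad a\in\mathbb R^n.$$

*For small $|a|$, the equation $y=D\Lambda(DF_a(y))$ has a unique solution $\nu_a$ near $\mu$. The function $g(a)=F_a(\nu_a)-I(\nu_a)$ is smooth, is analytic if $F$ is, and satisfies $g\le g(0)=\chi$. Every $\nu\in\mathcal M$ near $\mu$ equals $\nu_a$ with $a=\beta(\nu-\mu)$, and then $g(a)=\chi$.*

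PROOF. Move from $\mu$ along a segment toward $y$. Convexity of $I$ gives $\langle V,y-\mu\rangle\le I(y)-I(\mu)$. Thus $\mu$ attains the supremum defining $\Lambda(V)$, which is positive by (F3). Hence $\mu=D\Lambda(V)=\mu_V$.

We have $K=J^*D^2F(\mu)J$, which is of trace class by Lemma 2.5. Along the curve $(\varphi+t\psi)^2/\|\varphi+t\psi\|_2^2$, with $\psi\in\mathcal H$, the second derivative of $I-F$ at $t=0$ is $(\psi,(1-K)\psi)$. So $K\le1$. A suitable $\beta$ exists because $J$ is injective.

Put $Q=D^2F_0(\mu)$. The compact operator $J^*QJ=K-(\beta J)^*\beta J$ has all its spectrum strictly below $1$. Hence $1-\Sigma Q=1-JJ^*Q$ is invertible on $B$. The implicit function theorem yields $\nu_a$, with the stated regularity.

With $V_a=DF_a(\nu_a)$ we have $\nu_a=\mu_{V_a}$, and so

$$g(a)=F_a(\nu_a)-\langle V_a,\nu_a\rangle+\Lambda(V_a). \tag{2.16}$$

This gives the regularity of $g$, and $g\le\chi$ because $F_a\le F$. Finally, if $\nu\in\mathcal M$ and $a=\beta(\nu-\mu)$, then $DF_a(\nu)=DF(\nu)$, so $\nu$ solves the equation. □

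We abbreviate

$$\Phi_a(y)=F_a(\nu_a+y)-F_a(\nu_a)-\langle V_a,y\rangle,\qquad\mathbf E=\mathbf E_T^{V_a},\qquad Y=L_T-\nu_a.$$

STEP 3. *There are $\eta,\delta>0$ and a closed ball $\mathcal D\subset\mathbb R^n$ around $0$ such that*

$$\mathbf E[e^{(1+\eta)T\Phi_a(Y)}\mathbb 1_{\{\|Y\|\le\delta\}}]\le CT^{3d+1},\qquad a\in\mathcal D. \tag{2.17}$$

PROOF. Put $\tilde q(u)=\frac12(1+\eta)Q(u,u)+\eta\|u\|^2$. By Step 2 we can fix $\eta>0$ such that $\tilde q(J\psi)\le\frac12|\psi|^2$ for all $\psi$. For large $R$ it follows that

$$\tilde q(u)\le\tfrac12|\psi|^2+R\|u-J\psi\|\qquad\text{for }\|u\|\le2,\ \psi\in\mathcal H.$$

Indeed, this is trivial if $|\psi|$ exceeds a suitable constant, and otherwise we use that $\tilde q$ is Lipschitz on bounded sets. By (2.14) and the minimax theorem, for each $\|u\|\le2$ there is $U$ with $\|U\|\le R$ and

$$\tilde q(u)\le\langle U,u\rangle-\tfrac12\Sigma(U,U). \tag{2.18}$$

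Let $\varepsilon>0$ be small. Taking $\delta$ and $\mathcal D$ small, we have $|\Phi_a(y)-\frac12Q(y,y)|\le\varepsilon\|y\|^2$ for $\|y\|\le\delta$.

Consider a shell $s/2<\|Y\|\le s$, with $s\le\delta$. On it, $(1+\eta)\Phi_a(Y)\le C_1s^2$. Choose $m$ so that $\|(1-\Pi_m)\Sigma\|$ is very small. After shrinking $\mathcal D$ and $\delta$, (2.11) gives

$$\mathbf E[\mathbb 1_{\{\|Y-\Pi_mY\|>\varepsilon s\}}]\le Ce^{-C_1Ts^2}.$$

The part of the shell in this event thus contributes $O(1)$.

On the rest of the shell, $Y/s$ lies within $2\varepsilon$ of one of finitely many points $u$ with $\frac14\le\|u\|\le2$. These points do not depend on $s$, $a$ or $T$, since $\Pi_m$ has finite rank. By (2.18), when $Y/s$ is that close to $u$,

$$(1+\eta)\Phi_a(Y)\le s\langle U,Y\rangle-s^2\big[\tfrac12\Sigma(U,U)+\tfrac{\eta}{16}-C_2\varepsilon\big],$$

where $C_2$ depends only on $Q$, $\eta$ and $R$. By (2.6) and Taylor's formula for $\Lambda$, after shrinking $\mathcal D$ and $\delta$ once more,

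$$\mathbf E[e^{sT\langle U,Y\rangle}]\le CT^{3d}\exp\{Ts^2(\tfrac12\Sigma(U,U)+\varepsilon)\}.$$

If $(C_2+1)\varepsilon\le\eta/16$, each shell therefore contributes $O(T^{3d})$. The region $T^{-1/2}\le\|Y\|\le\delta$ is covered by $O(\log T)$ shells, and the region $\|Y\|\le T^{-1/2}$ contributes $O(1)$. □

Shrink $\delta$ so that (2.11) holds with $S=1$ for all $s\le\delta$. Then shrink $\mathcal D$, of radius $\rho_0$ say, so that $\|\nu_a-\mu\|\le\delta/2$ on $\mathcal D$. Let $O_\mu$ be an open ball around $\mu$, of radius at most $\delta/2$, on which $|\beta(y-\mu)|\le\rho_0/4$. Everything below remains valid if $\mathcal D$, and then $O_\mu$, are made smaller.

Let $\Theta\ge0$ be a bounded $C^\infty$ function on $B$ that vanishes outside $O_\mu$, and define the entire function of $z$

$$\Psi_T(a,z)=\mathbf E[e^{zT\Phi_a(Y)}\Theta(L_T)].$$

STEP 4. *There is $z_0>0$ such that $\Psi_T(a,z)\sim\sum_kb_k(a,z)T^{-k}$, uniformly in $a\in\mathcal D$ and $|z|\le z_0$. With $\widetilde K_a=J_{V_a}^*D^2F_a(\nu_a)J_{V_a}$,*

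$$b_0(a,z)=\Theta(\nu_a)\Big(\int\varphi_{V_a}\Big)^2\det(1-z\widetilde K_a)^{-1/2}. \tag{2.19}$$

PROOF. Let $q(y)=\frac12D^2F_a(\nu_a)(y,y)$ and $\Omega=\{\|Y\|\le T^{-2/5}\}$. For $\|y\|\le\delta$ we have $|\Phi_a(y)|+|q(y)|\le C\|y\|^2$. By (2.11), if $z_0$ is small, then $\Omega^c$ contributes $O(e^{-cT^{1/5}})$ to $\Psi_T$, and $\mathbf E[e^{|z|T|q(Y)|}\mathbb 1_\Omega]=O(1)$.

Each derivative of $F$ and of $\Theta$ is bounded near the compact set $\{\nu_a:a\in\mathcal D\}$. On $\Omega$ we thus have $T|\Phi_a(Y)-q(Y)|\le CT^{-1/5}$. Given $M$, Taylor's formula yields, on $\Omega$,

$$e^{zT(\Phi_a(Y)-q(Y))}\Theta(\nu_a+Y)=\sum_{j,k}(zT)^jA_{jk}(Y^k)+O(T^{-M}).$$

The sum is finite and runs over $k\ge3j$. The $k$-linear forms $A_{jk}$ are bounded uniformly in $a$, and $A_{00}=\Theta(\nu_a)$. It remains to expand

$$T^j\,\mathbf E[e^{zTq(Y)}A_{jk}(Y^k)\mathbb 1_\Omega]$$

for fixed $j,k$, with $z_0$ independent of $j,k$. In the rest of this step, $C$ does not depend on $j,k$.

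On $\Omega$ we have $T|q(Y)|\le CT^{1/5}$. We may therefore replace the exponential by $\sum_{l\le\sqrt T}(zTq(Y))^l/l!$, with an error smaller than every power of $T$. By Cauchy–Schwarz and (2.11), dropping $\mathbb 1_\Omega$ from the $l$th term costs at most $C_{jk}(C|z|)^lT^je^{-cT^{1/5}}$. By (2.10), up to an error of the same form, that term then equals

$$\sum_{k/2-j\le i\le l+k-j}T^{-i}\,\frac{z^l}{l!}\,(q^lA_{jk})(m_{2l+k,\,l+j+i}). \tag{2.20}$$

Here $i$ is a nonnegative integer. The coefficient of $T^{-i}$ is at most $C_{jk}(C|z|)^l(2l+k)^{j+i}$ in absolute value.

Take $Cz_0\le\frac12$. Since $2l+k\le T/2$, the terms with $i\ge M$ add up to $O(T^{-M})$. For $i<M$ the series over $l$ converges, and its tail beyond $\sqrt T$ is negligible. This proves the expansion.

The value $i=0$ requires $k\le2j$, and hence $j=k=0$. Lemmas 2.4(ii) and 2.5 now give (2.19). □

STEP 5. *There are $b_k\in C^\infty(\mathcal D)$ with $\Psi_T(a,1)\sim\sum_kb_k(a)T^{-k}$ uniformly on $\mathcal D$. If $\widetilde K_a<1$, then $b_0(a)$ is given by (2.19) at $z=1$. Let $\zeta:\mathbb R^n\to[0,1]$ be smooth, supported in the interior of $\mathcal D$, and equal to $1$ for $|a|\le\rho_0/2$. Then*

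$$\int_{|x|\le T^2}\mathbb E_x[e^{TF(L_T)}\Theta(L_T)]\,dx=\Big(\frac T{2\pi}\Big)^{n/2}\int\zeta(a)e^{Tg(a)}\Psi_T(a,1)\,da+O(e^{(\chi-c)T}). \tag{2.21}$$

PROOF. By Step 3, $|\Psi_T|\le CT^{3d+1}$ on the strip $\mathcal U_2=\{0<\operatorname{Re}z<1+\eta\}$. Let $\mathcal U_0$ be a disc in $\mathcal U_2\cap\{|z|<z_0\}$ with real center. Let $\mathcal U_1$ be a convex open set, relatively compact in $\mathcal U_2$, that contains $\mathcal U_0$ and $1$. (We take $\mathcal U_0$ small enough for this.) By the two-constants theorem [24, Section 4.3], there is $\vartheta\in(0,1)$ such that

$$\sup_{\mathcal U_1}|u|\le\big(\sup_{\mathcal U_0}|u|\big)^\vartheta\big(\sup_{\mathcal U_2}|u|\big)^{1-\vartheta}$$

for all bounded holomorphic $u$ on $\mathcal U_2$.

Apply Lemma 2.6, with $E_i$ the space of bounded functions on $\mathcal D\times\mathcal U_i$ that are holomorphic in $z$. The expansion of Step 4 extends to $\mathcal U_1$, with holomorphic coefficients. If $\widetilde K_a<1$, then (2.19) extends along the real axis to $z=1$.

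By (2.16),

$$\Psi_T(a,1)=e^{-Tg(a)}\int_{|x|\le T^2}\mathbb E_x[e^{TF_a(L_T)}\Theta(L_T)]\,dx. \tag{2.22}$$

Since $\beta(L_T)$ is bounded when $\Theta(L_T)\ne0$, each derivative in $a$ produces at most a factor $O(T)$ in the integrand. Thus $\Psi_T(\cdot,1)$ is polynomially bounded in every $C^j(\mathcal D)$. Apply Lemma 2.6 again, with the Landau–Kolmogorov inequality $\|u\|_{C^j}\le C\|u\|_\infty^{1/2}\|u\|_{C^{2j}}^{1/2}$. This shows that the $b_k$ are smooth.

Finally, insert $e^{TF}=(T/2\pi)^{n/2}\int e^{TF_a}\,da$ into the left side of (2.21), and use (2.22). On the support of $1-\zeta$ we have $|\beta(L_T-\mu)-a|\ge\rho_0/4$ whenever $\Theta(L_T)\ne0$. That part therefore contributes at most $CT^{2d}e^{-cT}Z_T$, which is $O(e^{(\chi-c')T})$ by Step 1. □

STEP 6. *There are finitely many $\mu_i\in\mathcal M$, and functions $\Theta_i$ as above for $\mu=\mu_i$, with $\Theta_i(\mu_i)>0$, such that $\sum_i\int\Theta_i(\tau_xy)\,dx=1$ for $y\in\mathcal M$ and*

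$$Z_T=\sum_i\int_{|x|\le T^2}\mathbb E_x[e^{TF(L_T)}\Theta_i(L_T)]\,dx+O(e^{(\chi-c)T}). \tag{2.23}$$

*If $\mathcal M$ consists of finitely many orbits, we may take one $\mu_i$ in each.*

PROOF. Every $\mu\in\mathcal M$ is nonzero. We may assume that $O_\mu$ has radius at most $\|\mu\|/4$, and that some $w\in C_c^\infty$ satisfies $\langle w,y\rangle\neq0$ on $O_\mu$. Let $\theta_\mu(y)\in[0,1]$ be a smooth function of $\|y-\mu\|^4$ that equals $1$ near $\mu$ and vanishes outside the concentric ball of half the radius of $O_\mu$. By (B2), all derivatives of $\theta_\mu$ are bounded.

By compactness modulo translations, the translates of finitely many sets $\{\theta_{\mu_i}>0\}$ cover $\mathcal M$. Put

$$\Xi(y)=\sum_i\int\theta_{\mu_i}(\tau_xy)\,dx.$$

If $\tau_xy$ and $\tau_{x'}y$ both lie in $O_{\mu_i}$, then $\|\tau_{x-x'}\mu_i-\mu_i\|\le\|\mu_i\|/2$. Since $\tau_x\mu_i\to0$ weakly as $|x|\to\infty$, this forces $|x-x'|\le C$. So the integrals run over bounded sets, locally uniformly in $y$, and $\Xi$ is $C^\infty$.

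The function $\Xi$ is translation invariant and positive on $\mathcal M$. By (F2), $\Xi\ge c_*>0$ on some $\delta$-neighborhood of $\mathcal M$. Choose a bounded smooth $\varrho\ge0$ with $t\varrho(t)\le1$, and with equality for $t\ge c_*$. Put $\Theta_i=\theta_{\mu_i}\varrho(\Xi)$. Then

$$\sum_i\int\Theta_i(\tau_xy)\,dx=\Xi(y)\varrho(\Xi(y))$$

lies in $[0,1]$ and equals $1$ on that neighborhood.

Insert this into $Z_T$ and use Step 1. The law of $\tau_xL_T$ under $\mathbb P_0$ is that of $L_T$ under $\mathbb P_x$, so we obtain (2.23) with integrals over $\mathbb R^d$. If $\Theta_i(L_T)\ne0$, then $F(L_T)$ is bounded and the path visits the support of $w$. Starting points with $|x|>T^2$ therefore contribute at most $e^{CT-cT^3}$. □

STEP 7. *Assertions* (i) *and* (ii) *hold.*

PROOF. Let $\mu=\varphi^2$ be nondegenerate, so that $n=d$. The smooth map $a(x)=\beta(\tau_x\mu-\mu)$ has partial derivatives $-\beta J\partial_j\varphi$ at $0$. It is thus a local diffeomorphism. For small $\mathcal D$, every $a\in\mathcal D$ equals $a(x)$ for a small $x$. By Step 2, $\nu_{a(x)}=\tau_x\mu$, we have $g\equiv\chi$ on $\mathcal D$, and every maximizer near $\mu$ is a translate of $\mu$.

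Under the hypothesis of (i), the orbits are therefore isolated, and so finite in number. Now (2.3) follows from Steps 5 and 6.

To compute $c_0$, consider the term of (2.23) that belongs to $\mu$. Let $K_x$ and $J_x$ correspond to $\tau_x\mu$. Let $\Delta_x$ be the absolute determinant of $\beta J_x:\ker(1-K_x)\to\mathbb R^d$, in orthonormal bases. The Jacobian of $a(x)$ is $\Delta_x\sqrt{\det\Gamma}$.

The function $t\mapsto\det(1-K_x+t(\beta J_x)^*\beta J_x)$ is a polynomial of degree at most $d$. First order perturbation theory for the $d$ vanishing eigenvalues shows that it equals $t^d\Delta_x^2\det'(1-K)$. Hence $\det(1-\widetilde K_{a(x)})=\Delta_x^2\det'(1-K)$.

For small $O_\mu$, the condition $\Theta(\tau_x\mu)\ne0$ forces $x$ to be small and $\zeta(a(x))=1$. Thus, by (2.19),

$$\int\zeta(a)b_0(a)\,da=\Big(\int\varphi\Big)^2\Big(\frac{\det\Gamma}{\det'(1-K)}\Big)^{1/2}\int\Theta(\tau_x\mu)\,dx.$$

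The last integral equals one, since the other functions $\Theta_i$ vanish on the orbit of $\mu$. This proves (2.4).

For (ii) we use a classical consequence of resolution of singularities [2, Chapter 7]. Let $g\le\chi$ be real analytic on an open ball in $\mathbb R^n$, and let $b$ be smooth and supported in a given compact subset of the ball. Then

$$e^{-\chi T}\int b\,e^{Tg}\,da\sim\sum_{k\ge0}\sum_{j\le n}c_{kj}(b)\,T^{-k/p}(\log T)^j,$$

where the integer $p$ depends only on $g$ and the compact set. Apply this to $b=\zeta b_k$ in (2.21). Together with (2.23), it gives an expansion of the form (2.5).

It remains to show that some term with a nonnegative power of $T$ is present. We have $\Psi_T(a,1)\ge0$, $b_0(0)>0$ and $g(a)\ge\chi-C|a|^2$. Keeping only $|a|\le T^{-1/2}$ in (2.21) gives $Z_T\ge ce^{\chi T}$. This completes the proof of Theorem 2.1. □

**3. Applications.** We introduce two admissible spaces in Section 3.1, verify (F1)–(F3) for two classes of functionals in Section 3.2, and treat the polaron and the local times in Section 3.3.

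3.1. *Admissible spaces.* Write $\hat y(\omega)=\int e^{\mathrm i\omega\cdot x}y(dx)$. Let $m$ be an even function with

$$m(\omega)\ge(1+|\omega|^2)^{-d},\qquad\int\frac{m(\omega)}{1+|\omega|^2}\,d\omega<\infty.$$

Let $B_m$ be the Hilbert space of real distributions with $\|y\|^2=\int|\hat y|^2m<\infty$. For $d=1$, let $B_{\mathrm{loc}}=L^2\cap W^{1/3,4}$, with

$$\|y\|^4=\|y\|_2^4+\|y\|_4^4+\iint\frac{|y(x)-y(x')|^4}{|x-x'|^{7/3}}\,dx\,dx'.$$

By Sobolev embedding, $H^{2/3}\subset B_{\mathrm{loc}}\subset L^\infty$.

LEMMA 3.1. *Both spaces are admissible. In $B_m$, $\mathbb E_0[e^{\theta\xi_1^2}]<\infty$ for every $\theta$. For $d=1$, $\mathbb E_0[e^{\theta\|\ell_1\|_\infty^2}]<\infty$ for some $\theta>0$.*

PROOF. Conditions (B1) and (B2) are standard; for $B_{\mathrm{loc}}$ the $\Pi_m$ are partial sums of a wavelet expansion. Brownian local time is jointly continuous and has compact support. It is Hölder continuous in space, of every order below $\frac12$, locally uniformly in time. By interpolation it is a continuous path in $C^{2/5}$, which gives (B3) for $B_{\mathrm{loc}}$.

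Itô's formula for $e^{\mathrm i\omega\cdot X_t}$ and Doob's inequality give

$$\mathbb E_0\sup_{s\le t}|\hat\ell_s(\omega)|^2\le Ct\min\{t,|\omega|^{-2}\}.$$

By dominated convergence, (B3) holds for $B_m$, and $\mathbb E_0[\xi_t^2]=o(t)$ as $t\to0$.

Thus, for every $\varepsilon>0$, we have $\mathbb P_0(\xi_t\ge\varepsilon\sqrt t)\le\frac12$ for small $t$. Apply (2.7) with $t=6/k$, $u=\varepsilon\sqrt t$ and $\theta=1/t$. Since $\frac12(1+e^{-1})\le e^{-1/3}$, we get

$$\mathbb P_0(\xi_1\ge\varepsilon\sqrt{6k})\le e^{-k/6}$$

for large $k$. This proves the second assertion. For the supremum norm in $d=1$, scaling gives the same input with one fixed $\varepsilon$, and the third assertion follows. □

3.2. *Two classes of functionals.* We consider the following.

(P) *Pair interactions.* Let $d\ge1$, and let $\hat v$ be a real even function with $\int|\hat v(\omega)|(1+|\omega|^2)^{-1}d\omega<\infty$. Put

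$$F(y)=(2\pi)^{-d}\int\hat v\,|\hat y|^2\,d\omega\qquad\text{on }B_m,\quad m=|\hat v|+(1+|\omega|^2)^{-d}.$$

This is the energy $\iint v(x-x')\,y(dx)\,y(dx')$. It includes $v(x)=|x|^{-s}$ for $0<s<\min\{2,d\}$. No sign condition on $v$ or $\hat v$ is imposed.

(L) *Local functionals.* Let $d=1$, and let $f\in C^\infty(\mathbb R)$ satisfy $f(0)=f'(0)=0$ and $f(t)\le C(t+t^s)$ for $t\ge0$, with some $s\in[2,3)$. Put

$$F(y)=\int f(y(x))\,dx\qquad\text{on }B_{\mathrm{loc}}.$$

The condition $f'(0)=0$ is only a normalization, since $L_T$ has mass one.

THEOREM 3.2. *Let $F$ be of class* (P) *or* (L), *and suppose that $F(\varphi^2)>\frac12\|\nabla\varphi\|_2^2$ for some $\varphi$ with $\|\varphi\|_2=1$. Then* (F1)–(F3) *hold. In particular, the complete expansion (2.5) holds for every such $F$ of class* (P), *and for every such $F$ of class* (L) *with real analytic $f$.*

PROOF. In case (P), $F$ is a bounded quadratic form. In case (L), the embedding into $L^2\cap L^\infty$ shows that $F$ is smooth and Lipschitz on bounded sets, and analytic if $f$ is.

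For (F1), use $F(L_T)\le C\|L_T\|^2$ in case (P) and $F(L_T)\le C+C\|L_T\|_\infty^{s-1}$ in case (L). By convexity, $TF(L_T)$ is bounded by a sum of $\lceil T\rceil$ independent identically distributed block contributions. These have all exponential moments, by Lemma 3.1.

For (F2) we follow the concentration-compactness method [19]. If $I(y)<\infty$, then $\|\nabla y\|_1\le\sqrt{8I(y)}$. Hence

$$|\hat y(\omega)|^2\le\min\{1,8I(y)|\omega|^{-2}\},\qquad\text{and}\qquad\|y\|_\infty^2\le2I(y)\ \text{ if }d=1. \tag{3.1}$$

In both cases it follows that $F\le\frac12I+C$. So $\chi<\infty$, and maximizing sequences $\varphi_k^2$ have $\varphi_k$ bounded in $H^1$.

Write $\mathcal E=F-I$, and let $\chi_1>0$ be its supremum over mass one. If $y$ has mass $t\in(0,1)$ and $I(y)<\infty$, then

$$\mathcal E(y)<t\chi_1. \tag{3.2}$$

In case (P) this follows from $\mathcal E(y)\le t^2\mathcal E(y/t)$. In case (L), the function $\tilde y(x)=y(tx)$ has mass one, and $\mathcal E(y)=tF(\tilde y)-t^{-1}I(\tilde y)<t\mathcal E(\tilde y)$. In particular, $\chi=\chi_1$.

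Suppose that the mass of $\varphi_k^2$ in unit balls tended to zero uniformly. Then the Fourier transform of $\varphi_k^2$ would tend to zero in $L^2_{\mathrm{loc}}$, and $\|\varphi_k\|_\infty\to0$ if $d=1$. By (3.1) and dominated convergence, $F(\varphi_k^2)\to0$, contradicting $\chi>0$. So, after translations and along a subsequence, $\varphi_k\to\varphi\ne0$ weakly in $H^1$.

Put $r_k=\varphi_k-\varphi$. The mass, $I$ and $F$ of $\varphi_k^2$ are, up to $o(1)$, the sums of their values at $\varphi^2$ and at $r_k^2$. For the mass and for $I$ this is weak convergence. For $F$ in case (L), it holds because $r_k\to0$ locally uniformly. In case (P), $\varphi r_k$ tends to zero in $L^1$ with gradient bounded in $L^1$, hence in $B_m$, while $r_k^2\to0$ weakly in $B_m$.

Consequently, $\chi\le\mathcal E(\varphi^2)+(1-\|\varphi\|_2^2)\chi$, and (3.2) forces $\|\varphi\|_2=1$. Thus $\varphi_k\to\varphi$ in $L^2$. Then $\varphi_k^2\to\varphi^2$ in $B_m$ by (3.1), and, for $d=1$, in $H^{2/3}$ by interpolation. This proves (F2).

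In case (P), $\langle DF(\mu),\mu\rangle-I(\mu)=2\chi+I(\mu)>0$. In case (L), differentiate $\mathcal E(t\mu(t\,\cdot))$ at $t=1$ to get $\langle DF(\mu),\mu\rangle=F(\mu)+2I(\mu)$. Hence $\langle DF(\mu),\mu\rangle-I(\mu)=\chi+2I(\mu)>0$. This proves (F3). □

3.3. *The polaron and Luttinger's series.* For a maximizer $\varphi^2$, let $\mathcal L$ be the linearized operator:

$$\mathcal L\psi=-\tfrac12\Delta\psi+\lambda\psi-2(v*\varphi^2)\psi-4\varphi\,\big(v*(\varphi\psi)\big)\qquad\text{in case (P)},$$

$$\mathcal L\psi=-\tfrac12\psi''+\lambda\psi-\big[f'(\varphi^2)+2\varphi^2f''(\varphi^2)\big]\psi\qquad\text{in case (L)}.$$

By (2.2), $\ker(1-K)=\{\psi\in\mathcal H:\mathcal L\psi\in\mathbb R\varphi\}$. Therefore the maximizer is nondegenerate if

$$\ker\mathcal L=\operatorname{span}\{\partial_j\varphi\},\qquad\mathcal Lu=\varphi\ \text{ for some }u\in H^1\text{ with }\int u\varphi\ne0. \tag{3.3}$$

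Indeed, if $\psi\in\mathcal H$ and $\mathcal L\psi=t\varphi$, pairing with $u$ gives $t=0$.

THEOREM 3.3 (Mean-field polaron). *The expansion (1.5) holds, and $c_0$ is given by (2.4) with a single term, that of the Pekar maximizer.*

PROOF. The Coulomb potential is of class (P), and $\chi>0$ by scaling. Lieb [18] proved that the maximizer is unique up to translations; it is radial, smooth and exponentially decaying together with its derivatives. Lenzmann [16] proved that $\ker\mathcal L$ is spanned by $\partial_1\varphi,\partial_2\varphi,\partial_3\varphi$.

The function $t^2\varphi(t\,\cdot)$ solves the Euler–Lagrange equation with multiplier $t^2\lambda$. Differentiating at $t=1$ gives $\mathcal L(2\varphi+x\cdot\nabla\varphi)=-2\lambda\varphi$. Since $\int\varphi(2\varphi+x\cdot\nabla\varphi)=\frac12$, condition (3.3) holds, and Theorem 2.1(i) applies. □

THEOREM 3.4 (Luttinger's series). *Let $F$ be of class* (L) *and satisfy the hypothesis of Theorem 3.2. For each maximizer $\varphi^2$, the equation $\mathcal Lu=\varphi$ has a solution in $H^1$. If $\int u\varphi\ne0$ for every maximizer, then (1.4) holds to all orders, with $c_0$ given by (2.4). In particular,*

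$$\mathbb E_0\Big[\exp\Big\{\frac1T\int_{\mathbb R}\ell_T(x)^2dx\Big\}\Big]\sim\frac{\pi^{3/2}}{\sqrt2}\sqrt T\,e^{T/6}\Big(1+\frac{a_1}T+\frac{a_2}{T^2}+\cdots\Big). \tag{3.4}$$

PROOF. We have $\mathcal L\varphi'=0$. Eigenvalues of a Schrödinger operator on the line are simple, so $\ker\mathcal L=\mathbb R\varphi'$. The essential spectrum starts at $\lambda>0$ and $\int\varphi\varphi'=0$, so $u$ exists. Now use (3.3) and Theorem 2.1(i).

For $f(t)=t^2$, the Euler–Lagrange equation and the normalization give $\varphi=2^{-1/2}\operatorname{sech}$, up to translations. Then $\lambda=\frac12$ and $\chi=\frac16$. We may take $u=-(\varphi+x\varphi')$, with $\int u\varphi=-\frac12$. Direct integration gives $(\int\varphi)^2=\pi^2/2$ and $\Gamma=8/15$.

To find $\det'(1-K)$, let $A=1-d^2/dx^2$ and $w=\operatorname{sech}^2$. The operator $A^{-1}w$ has the simple eigenvalues $1/(j(j+1))$, $j\ge1$. By Cramer's rule, the determinant of the form $A-\nu w$ on $\varphi^\perp$, relative to $A$, is a constant multiple of

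$$d(\nu)=\int\varphi\,(A-\nu w)^{-1}\varphi\ \cdot\prod_{j\ge1}\Big(1-\frac{\nu}{j(j+1)}\Big).$$

By (2.2), $\det(1-zK)=d(2+4z)/d(2)$.

As $\nu\to2$, the first factor of $d(\nu)$ is asymptotic to $\frac32(2-\nu)^{-1}$ and the product to $\frac16(2-\nu)$. So $d(2)=\frac14$. As $z\to1$, the first factor of $d(2+4z)$ tends to $\frac12\int u\varphi=-\frac14$, and the product is asymptotic to $-\frac2{15}(1-z)$. Hence $\det'(1-K)=2/15$, and (2.4) gives $c_0=\pi^{3/2}/\sqrt2$. □

**4. Discussion.** We place the results among earlier ones and comment on what they leave open.

4.1. *Historical background.* The problem treated here is the one stated in [7, Section 4.1]. That paper obtained bounds beyond the exponential scale from a formula for the density of the local times of a Markov chain. We do not use that formula, nor the Grassmann integration of [8, 20].

For sums of independent Banach space valued variables, the leading term was found by Bolthausen [3], who also treated degenerate maxima, and by Kusuoka and Liang [14]. Albeverio and Liang [1] obtained higher order terms in the nondegenerate case.

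For Markov processes, asymptotics up to a factor $1+o(1)$ are due to Kusuoka and Tamura [15], to Bolthausen, Deuschel and Tamura [4] in the uniformly ergodic case, and to Liang [17] for a class of diffusions on $\mathbb R^d$. The only earlier expansion to all orders for general nonlinear functionals of a Markov process that we know of is the finite state space result [8].

The translation invariant case has been studied mainly at the level of path measures. Bolthausen and Schmock [6] treated the lattice. For the Coulomb interaction, Donsker and Varadhan [10] found $\chi$. Localization near the orbit of maximizers was proved by Mukherjee and Varadhan [21] and by König and Mukherjee [13], and Step 1 is a statement of that kind. Bolthausen, König and Mukherjee [5] identified the limiting law of $L_T$. These works do not determine $Z_T$ beyond the exponential scale.

Several of our tools are classical. Lemma 2.4 is Nagaev's spectral method [22], carried out over a tensor algebra. The net in Step 1 is Maurey's [23]. The Gaussian integral over $a$ is the familiar device for introducing collective coordinates, and Lemma 2.6 rests on Richardson extrapolation.

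4.2. *The coefficients.* For small $z$, the coefficients $b_k(a,z)$ are the convergent series produced by (2.20). They are built from the Taylor coefficients of $F$, of the cutoff $\Theta$, of the eigenvalue $\Lambda(W)$ and of $\int\varphi_W$. Their values at $z=1$ are determined by analytic continuation. We have not compared them term by term with the output of Luttinger's Grassmann algorithm, and we make no claim that the series converges.

There is an independent check on (2.4), which is not used in the proofs. For the Brownian bridge one expects $(\int\varphi)^2$ to be replaced by $\int\varphi^2=1$. In the example (3.4) this gives $\sqrt{2T/\pi}\,e^{T/6}$. The same expression results from the exactly known density of states for the one-dimensional white noise potential [11].

4.3. *Limits of the method.* Smoothness of $F$ near the maximizers is essential to the proof. Functionals such as $\int y\log y$, which appears in [7], and the volume of the Wiener sausage are not covered. Binding is also essential, since without (F3) the spectral gap of Lemma 2.3 may close. Finally, in Theorem 2.1(ii) the exponents depend on the singularities of the finite-dimensional analytic functions $g$, and we do not determine which exponents occur.
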